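\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ind}{\operatorname{ind}}
\begin{document}
\title{Local and Unitary Non-Abelian Finite-Element Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite-element equations for a non-Abelian gauge field
coupled to fermions in four-dimensional Minkowski space that are exactly
gauge invariant, exactly unitary in the fermions, and derived from an
action. The current is conserved and Gauss's law propagates. The massless
Dirac equation is chirally invariant, is accurate to second order, and has
no doubled species in any lattice field whose plaquettes are close enough
to the identity. For an even number of flavors the action and all the
equations have finite range. For an odd number they have exponentially
decaying tails, and we prove that no well-posed scheme can do without such
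nonlocality. The obstruction is produced by the gauge field, for a single
free Weyl fermion does admit a well-posed unitary scheme of finite range.
\end{abstract}
\maketitle

\section{Introduction}

The finite-element method of Bender, Milton, and Sharp \cite{bms} replaces
field equations by implicit difference equations, which are solved one
time step after another. In a gauge theory one would like these equations
to have several properties at once:
\begin{itemize}
\item They should be exactly gauge invariant and exactly unitary.
\item They should couple only sites a bounded distance apart.
\item They should follow from an action, so that the Yang-Mills equations
are compatible with Gauss's law.
\item They should keep chiral symmetry without doubling the fermions.
\item They should be accurate to second order in the lattice spacing.
\end{itemize}

Gauge-covariant equations for the non-Abelian theory in four dimensions
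were completed by Milton \cite{milton}. Their interaction terms extend
along whole lines of the lattice, and their current is postulated rather
than derived. In a sequel \cite{quasi} he examined a local Dirac equation
due to Matsuyama \cite{mat} and found that it violates unitarity. He also
found, on a small lattice, that the current of neither version is
conserved, and judged a completely local formulation to be apparently
impossible.

The same free equation has since been studied under the name of tangent
fermions \cite{tangent,been}. A local gauge-invariant eigenvalue problem is
known for a static Abelian field in two space dimensions, but its lowest
Landau level appears with both chiralities \cite{landau}. It has also been
understood that a unitary time step escapes the Nielsen-Ninomiya theorem
when it has a nonzero winding number over the Brillouin zone
\cite{floquet,bessho}. That number vanishes for an explicit step of finite
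range \cite{read}, and quantum walks accordingly have doubled Weyl points
\cite{gupta}. As far as we know, it has remained open whether implicit
equations of finite range can have all five properties.

We settle this question. For every compact connected gauge group,
well-posed equations with all five properties exist if and only if the
number of flavors is even. For an odd number, including the single flavor
of \cite{milton}, we obtain every property except that finite range is
replaced by exponential decay. This last construction rests on two known
ideas, the winding number of \cite{floquet} and the overlap operator
\cite{overlap}. The principal new results are the strictly local
construction and the proof that it has no odd counterpart. Throughout, the
gauge field is a $c$-number field with small plaquettes.

In Section II we state the results precisely, write down the Dirac
equation, and derive its properties. Section III supplies the action and
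the Yang-Mills equations. In Section IV an iterative construction makes
everything local for an even number of flavors, and in Section V we show
that this is impossible for an odd number. Section VI lists what remains to
be done. Three supporting calculations are given in the Appendices.

\section{Finite-Element Dirac Equation and Gauge Invariance}

Let $G$ be a compact connected Lie group and $\rho$ a nontrivial
irreducible unitary representation. The spatial lattice is $\mathbb Z^3$,
with spacing $a$, and the time step is $\tau=\lambda a$, with $\lambda>0$
fixed. The link variables $U_j(x)\in G$ define covariant shifts
\begin{equation}
(T_j\psi)(x)=\rho(U_j(x))\,\psi(x+e_j).
\end{equation}
All operators $X[U]$ below act on fields with finitely many components,
each in the representation $\rho$. They are covariant under lattice
translations, and under finite gauge transformations they are conjugated
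just as $T_j$ is. By Schur's lemma, $X[1]$ is multiplication by a matrix
$\hat X(k)$, the \emph{symbol}, which does not act on color.

A field is $\epsilon$-\emph{weak} if every spatial plaquette is within
$\epsilon$ of the identity. The parallel transporters of a smooth
connection have $\epsilon=O(a^2)$. A statement holds \emph{for weak fields}
if it holds for all $\epsilon$-weak fields, for some $\epsilon>0$, with
constants independent of $U$. We distinguish three degrees of locality:
\begin{itemize}
\item $X$ is \emph{local} if, for some $r$, the kernel $X(x,y)$ vanishes
for $|x-y|>r$ and is a continuous function of the links within distance $r$
of $x$.
\item $X$ is \emph{locally solvable} if $\psi'=X\psi$ is obtained from
\begin{equation}
Mz=D\psi,\qquad \psi'=Cz,
\label{local}
\end{equation}
where $C$, $M$, $D$ are local and $\hat M(k)$ is invertible for every $k$.
This is what we mean by a well-posed scheme of finite range. The field $z$
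may include any finite number of auxiliary components.
\item $X$ is \emph{quasi-local} if it is a norm limit of local operators,
uniformly in $U$, and $\|X(x,y)\|\le{\rm const}\,e^{-\mu|x-y|}$ for some
$\mu>0$.
\end{itemize}
Sums, products, adjoints, and block matrices of locally solvable operators
are locally solvable, as one sees by adding auxiliary fields. So is the
inverse of one whose symbol is invertible: regard $z$ and $\psi$ as the
unknowns in (\ref{local}). We pass from the free theory to weak fields by
the following facts, proved in Appendix A.

\medskip\noindent{\bf Lemma.} {\it Let $X$ be quasi-local. (i) If $X$ is
Hermitian and $\hat X\ge0$, then for each $\eta>0$ we have $X\ge-\eta$ for
weak fields. (ii) If $\hat X(k)$ is invertible for all $k$, then $X^{-1}$
and $(X^\dagger X)^{-1/2}$ exist and are quasi-local for weak fields.}
\medskip

\noindent In particular, locally solvable operators are quasi-local.
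Quasi-local operators also act on periodic lattices, where identities and
inequalities between them continue to hold.

In the temporal gauge a lattice Dirac equation has the form
$\psi_{n+1}=V[U_n]\psi_n$. Unitarity of $V$ means that the equal-time
anticommutators are preserved. We say that $V$ describes $f$ \emph{Weyl
fermions without doubling} if $1$ is an eigenvalue of $\hat V(k)$ only at
$k=0$, the eigenspace there has dimension $2f$, and on that space
\begin{equation}
\hat V(k)=1-i\lambda\,\sigma\cdot k\otimes1_f+O(k^2).
\label{weyl}
\end{equation}
The winding number
\begin{equation}
W(\hat V)=\frac1{24\pi^2}\int{\rm tr}\,(\hat V^{-1}d\hat V)^3
\end{equation}
is then $\pm f$ \cite{bessho}. Indeed, away from $k=0$ all eigenvalues can
be deformed to $-1$, which leaves $f$ copies of a map of degree $\pm1$ into
$SU(2)$.

\medskip\noindent{\bf Theorem 1.} {\it For every $f\ge1$ there is a
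quasi-local time step $V$ on $2f$-component fields with the following
properties for weak fields.

(a) $V$ is unitary. If $f$ is even, $V$ is locally solvable.

(b) $V$ describes $f$ Weyl fermions without doubling. Moreover, there is
$c_0>0$ such that, for each $\eta>0$ and all sufficiently weak fields,
\begin{equation}
c_0\sum_j\|(T_j-1)\psi\|^2\le\|(V-1)\psi\|^2+\eta\|\psi\|^2 .
\label{nodouble}
\end{equation}

(c) In a smooth external field the error after a fixed time is $O(a^2)$.

(d) The Dirac and Yang-Mills equations follow from one gauge-invariant
action, which is local if $f$ is even. The coupled time step is canonical
and preserves Gauss's law.}

\medskip\noindent{\bf Theorem 2.} {\it If $V$ is locally solvable and is
unitary for weak fields, then $W(\hat V)$ is even. Thus $V$ cannot describe
an odd number of Weyl fermions without doubling.}
\medskip

Inequality (\ref{nodouble}) says that every state of small quasi-energy is
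covariantly smooth, so that the gauge field does not bring the doublers
back. It is enough to treat one chirality. The other is described by
$V^\dagger$, and $f$ Dirac flavors of mass $m_0$ have the step
$e^{-i\tau m_0\beta/2}(V\oplus V^\dagger)e^{-i\tau m_0\beta/2}$, where
$\beta$ exchanges the chiralities. This commutes with $\gamma_5$ when
$m_0=0$. Conversely, Theorem 2 applies to each chiral block of any step
that commutes with $\gamma_5$.

We now construct $V$. Write $\psi=\psi_n$, $\psi'=\psi_{n+1}$, and
$\phi=(\psi'+\psi)/2$. The equation of \cite{milton} is, for one chirality,
\begin{equation}
i(\psi'-\psi)=\lambda\sum_j\sigma_j\,\frac2i\,\frac{T_j-1}{T_j+1}\,\phi .
\label{old}
\end{equation}
Near $k_1=k_2=\pi$ its $\hat V+1$ is to leading order proportional to
$p_1p_2(\sigma_1p_2+\sigma_2p_1)/(p_1^2+p_2^2)$, with $p_j=k_j-\pi$. This
is not differentiable, so no way of gauging the free equation is even
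quasi-local. We therefore keep the linear element in time and change the
spatial part. Put
\begin{equation}
s_j=\frac{T_j-T_j^\dagger}{2i},\quad H=\sigma\cdot s,\quad
w=\frac12\sum_j(T_j-1)^\dagger(T_j-1),\quad\Lambda=w^2 .
\end{equation}
Our Dirac equation contains an auxiliary field $\xi$ and a unitary operator
$Y$, which we call the regulator:
\begin{subequations}\label{dirac}
\begin{align}
i(\psi'-\psi)&=\lambda\left[H\phi+i\Lambda(1-Y)\xi\right],\label{diraca}\\
\Lambda\phi&=(1+Y)\xi .\label{diracb}
\end{align}
\end{subequations}

The model for $Y$ is the overlap operator in three dimensions
\cite{overlap},
\begin{equation}
Y_{\rm ov}=D_W(D_W^\dagger D_W)^{-1/2},\qquad D_W=1-w+iH .
\end{equation}
By the Lemma it is quasi-local and unitary for weak fields. Its symbol is
$y(k)=\exp(i\varphi\,\sigma\cdot s/|s|)$, with $0\le\varphi\le\pi$. Here
$\varphi=0$ only at $k=0$, and $\varphi=\pi$ only at the seven other zeros
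of $s$. Hence $y$ has degree $\pm1$. The number
\begin{equation}
\delta_0=\inf_{k\ne0}\,
\frac{2\left[\,|s|\cos(\varphi/2)+\Lambda^2\sin(\varphi/2)\right]}
{|s|+\Lambda^2}
\label{delta0}
\end{equation}
satisfies $0<\delta_0\le2$, since the ratio is continuous and positive for
$k\ne0$ and tends to 2 as $k\to0$. We allow any quasi-local unitary $Y$
with
\begin{equation}
\sup_k\|\hat Y(k)-y(k)\otimes1_f\|<\delta_0 .
\label{close}
\end{equation}
For odd $f$ we take $Y=Y_{\rm ov}\otimes1_f$. For even $f$ we take the
locally solvable $Y$ built in Section IV.

Equations (\ref{dirac}) conserve the norm. For
$\|\psi'\|^2-\|\psi\|^2=2\,{\rm Re}\langle\phi,\psi'-\psi\rangle$, and both
$\langle\phi,H\phi\rangle$ and
\begin{equation}
\langle\phi,i\Lambda(1-Y)\xi\rangle
=i\langle(1+Y)\xi,(1-Y)\xi\rangle
=i\langle\xi,(Y^\dagger-Y)\xi\rangle
\end{equation}
are real. To solve the equations, write them as
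\begin{equation}
\mathcal M\binom\phi\xi=\binom{2i\psi}0,\qquad
\mathcal M=\begin{pmatrix}2i-\lambda H&-i\lambda\Lambda(1-Y)\\
\Lambda&-(1+Y)\end{pmatrix}.
\end{equation}
Suppose $(\phi,\xi)$ is a null vector of $\hat{\mathcal M}(k)$.
Conservation of the norm gives $\phi=0$, and then
$(1+\hat Y)\xi=\Lambda(1-\hat Y)\xi=0$. For $k\ne0$ we have $\Lambda>0$,
while at $k=0$ the matrix $1+\hat Y$ is invertible by (\ref{close}). In
either case $\xi=0$. By the Lemma, $\mathcal M^{-1}$ and $V$ are
quasi-local, and they are locally solvable if $Y$ is. Changing the sign of
$\lambda$ inverts the step, so $V$ is unitary. This proves (a).

Next suppose $\hat V(k)\psi=\psi$ with $k\ne0$. Eliminating $\phi=\psi$
from (\ref{dirac}) gives
\begin{equation}
\left[H(1+\hat Y)+i\Lambda^2(1-\hat Y)\right]\xi=0 .
\end{equation}
For $\hat Y=y\otimes1_f$, every singular value of this matrix equals the
numerator in (\ref{delta0}). A change of $\hat Y$ allowed by (\ref{close})
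alters the matrix by less than $\delta_0(|s|+\Lambda^2)$. It therefore
remains invertible, and $\xi=\psi=0$. Near $k=0$ we can solve
(\ref{diracb}) for $\xi$. The regulator then contributes $O(|k|^8)$ to
(\ref{diraca}), and (\ref{weyl}) follows. By compactness,
$(\hat V-1)^\dagger(\hat V-1)\ge2c_0\hat w$ on the whole zone for some
$c_0>0$. Part (i) of the Lemma turns this into (\ref{nodouble}), which
proves (b).

For (c), take a smooth connection in the temporal gauge on a periodic box,
and a smooth solution of $\partial_t\Psi=-\sigma_jD_j\Psi$. Let $U_n$ be
the parallel transporters at time $n\tau$, and let $\Psi_n$ be
$a^{3/2}\Psi$ sampled at time $(n-\frac12)\tau$. On smooth fields, Taylor's
theorem gives $s_j=-iaD_j+O(a^3)$ and $\Lambda=O(a^4)$. The values
$\psi=\Psi_n$, $\psi'=\Psi_{n+1}$, $\xi=0$ therefore satisfy (\ref{dirac})
up to residuals of norm $O(a^3)$. Since $\mathcal M^{-1}$ is uniformly
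bounded, the exact solution with $\psi=\Psi_n$ obeys
\begin{equation}
\|V[U_n]\Psi_n-\Psi_{n+1}\|=O(a^3),\qquad\|\xi\|=O(a^3).
\label{trunc}
\end{equation}
By unitarity these errors at most add. After $O(1/a)$ steps their sum is
$O(a^2)$, which is (c).

\section{Yang-Mills Equations and Gauss's Law}

We work on a finite periodic lattice. Let $\Omega_n(x)\in G$ transport from
time $n$ to time $n+1$. Denote the spatial plaquettes by $U_{jl}$, and the
temporal ones by
\begin{equation}
U_{0j}=U_{j,n+1}(x)\,\Omega_n(x+e_j)\,U_{j,n}(x)^{-1}\,\Omega_n(x)^{-1}.
\end{equation}
As in \cite{milton}, the field strength is the logarithm of a plaquette. We
give the Lie algebra an invariant inner product $(\cdot,\cdot)$, understood
to include a sum over links, and set
\begin{align}
S=\sum_n\Big\{&\frac1{2g^2\lambda}\sum_{x,j}|\log U_{0j}|^2-S_B(U_n)
+i\big\langle\tilde\psi_{n+1},\psi_{n+1}
-\rho(\Omega_n)V[U_n]\psi_n\big\rangle\Big\},\label{action}\\
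S_B=&\ \frac\lambda{2g^2}\sum_{x,\,j<l}|\log U_{jl}|^2 .\nonumber
\end{align}
The gauge part is Manton's action \cite{manton} in real time. The field
$\tilde\psi$ is varied independently of $\psi$. The action is invariant
under all space- and time-dependent gauge transformations. If $f$ is even,
we use (\ref{local}) to replace the fermionic term by the equivalent local
expression
\begin{equation}
i\big\langle\tilde\psi_{n+1},\psi_{n+1}-\rho(\Omega_n)Cz_n\big\rangle
+i\big\langle\tilde z_n,Mz_n-D\psi_n\big\rangle .
\end{equation}

Choose the gauge $\Omega=1$. Variation of $\psi_n$ gives
$\tilde\psi_n=V^\dagger\tilde\psi_{n+1}$. By unitarity this is the equation
obeyed by $\psi$, so we may put $\tilde\psi=\psi$. Let $\delta_X$ be the
derivative along $U\to e^XU$, and define the magnetic force and the current
by
\begin{equation}
(X,\nabla S_B)=\delta_XS_B,\qquad
(X,j_n)=i\big\langle V\psi_n,(\delta_XV)\psi_n\big\rangle .
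\label{current}
\end{equation}
The current is real, since $V^\dagger\delta_XV$ is anti-Hermitian. Use
$\delta_X\frac12|\log U|^2=(X,\log U)$, and define the electric field
$\mathcal E$ by the last equation below. The equations of motion become
\begin{subequations}\label{step}
\begin{align}
\psi_{n+1}&=V[U_n]\psi_n,\\
\mathcal E_{n+1}&=\mathcal E_n-\nabla S_B(U_n)-j_n,\label{ampere}\\
U_{n+1}&=\exp(\lambda g^2\mathcal E_{n+1})\,U_n .\label{drift}
\end{align}
\end{subequations}
They can be solved in this order for as long as the field stays weak.

A gauge parameter $\alpha(x)$ generates the variation
$X_\alpha[U]=\alpha(x)-{\rm Ad}_{U_j(x)}\alpha(x+e_j)$. The equation
obtained by varying $\Omega$ is Gauss's law,
\begin{equation}
\mathcal G_n(\alpha)\equiv(X_\alpha[U_n],\mathcal E_n)+Q_\alpha(\psi_n)=0,
\qquad Q_\alpha(\psi)=i\langle\psi,\rho(\alpha)\psi\rangle .
\end{equation}
That it propagates is a discrete Noether argument (compare
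\cite{noether}). Covariance gives $\delta_{X_\alpha}V=[\rho(\alpha),V]$,
whence the exact continuity equation
\begin{equation}
(X_\alpha[U_n],j_n)=Q_\alpha(\psi_{n+1})-Q_\alpha(\psi_n).
\label{cont}
\end{equation}
Invariance of $S_B$ gives $(X_\alpha,\nabla S_B)=0$. Finally, (\ref{drift})
leaves ${\rm Ad}_U^{-1}\mathcal E_{n+1}$ unchanged, so that
$(X_\alpha[U_{n+1}],\mathcal E_{n+1})=(X_\alpha[U_n],\mathcal E_{n+1})$.
Pairing (\ref{ampere}) with $X_\alpha[U_n]$ now yields
$\mathcal G_{n+1}=\mathcal G_n$.

The step is also canonical. Consider the one-form
$\Theta=(\mathcal E,dU\,U^{-1})+i\langle\psi,d\psi\rangle$. By
(\ref{current}), the first two equations of (\ref{step}) together change
$\Theta$ by $-dS_B$. The third changes it by
$d(\lambda g^2|\mathcal E|^2/2)$. Thus $d\Theta$ is preserved, and (d) is
proved.

The current has the usual continuum limit. Put $\zeta=i(1-Y)\xi$ and
$\chi=H\phi+\Lambda\zeta$. Varying (\ref{diraca}) at fixed $\psi$ gives
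$(X,j)=\lambda[\langle\phi,\delta_X\chi\rangle
-\langle\chi,\delta_X\phi\rangle]$. When (\ref{diracb}) and its variation
are used, $\delta_X\phi$ and $\delta_X\xi$ drop out, leaving
\begin{equation}
(X,j)=\lambda\left[\langle\phi,(\delta_XH)\phi\rangle
+2\,{\rm Re}\langle\phi,(\delta_X\Lambda)\zeta\rangle
-2i\langle Y\xi,(\delta_XY)\xi\rangle\right].
\end{equation}
The first term is the ordinary point-split current. On the smooth fields of
(\ref{trunc}) the other two are $O(a^3)\sup|X|$.

The derivation of (\ref{cont}) and of Gauss's law used only covariance and
unitarity. It therefore applies also to the original equation (\ref{old}),
wherever the operators $1+T_j$ are invertible. This gives that equation a
conserved current involving a single time step, which was not available in
\cite{milton,quasi}.

\section{Iterative Construction of a Local Regulator}

It remains to find, for even $f$, a locally solvable unitary $Y$ obeying
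(\ref{close}). We first produce one such unitary with winding number $\pm2$
and then correct its shape. The first part follows the passage from
Hermitian forms to unitaries on adjoining a shift, familiar in algebraic
surgery \cite{ranicki}. What has to be added is a way of carrying it out
when the shifts do not commute.

Write $u=T_1$ and $v=T_2$, and consider
\begin{equation}
\omega=\begin{pmatrix}v-v^\dagger&1+u+v^\dagger-v^\dagger u\\
-(1+u^\dagger+v-u^\dagger v)&u^\dagger-u\end{pmatrix},\qquad
h=\frac\omega{2i}.
\end{equation}
This anti-Hermitian matrix $\omega$ is modeled on the two-form of the
one-holed torus in \cite{amm}. The Hermitian operator $h$ acts within the
planes of constant $x_3$, and its inverse is also local. To see this, let
\begin{equation}
\varpi=\begin{pmatrix}u^\dagger-u&-(1+u+v^\dagger-uv^\dagger)\\
1+u^\dagger+v-vu^\dagger&v-v^\dagger\end{pmatrix},\quad
d=\binom{1-u}{1-v},\quad d'=\binom{v^\dagger-1}{1-u^\dagger}.
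\end{equation}
For arbitrary unitaries $u$ and $v$ we have (Appendix C)
\begin{equation}
\omega d=d'\,(uv+vu),\qquad\omega\varpi=4-d'\,(uv-vu)\,d^\dagger .
\label{ident}
\end{equation}
Consequently
\begin{equation}
\omega^{-1}=\tfrac14\left(\varpi+d\,\kappa\,d^\dagger\right),\qquad
\kappa=(uv+vu)^{-1}(uv-vu)=\frac{\Box-1}{\Box+1}.
\end{equation}
Here $\Box=(vu)^{-1}uv$ is a plaquette, so $\kappa$ acts site by site. For
weak fields $h^{-1}$ is thus bounded and connects sites at most two links
apart.

Next we seek a local operator $E$ with
\begin{equation}
E^\dagger hE=h,\qquad\hat E=e^{ik_3}.
\label{pseudo}
\end{equation}
The shift $T_3$ will not do, because $h'=T_3hT_3^\dagger$ differs from $h$.
It is obtained from $h$ by replacing each link in the directions $j=1,2$ by
the staple $U_3(x)U_j(x+e_3)U_3(x+e_j)^{-1}$, which is within $\epsilon$ of
that link. We make the replacement gradually. Divide these links into
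classes according to their direction and to $(x_1,x_2)$ modulo 8, and
replace one class at a time. This gives operators
$h=h_0,h_1,\dots,h_{128}=h'$. The intermediate fields have plaquettes
within $5\epsilon$ of the identity, so every $h_i^{-1}$ is given by the
formula above.

The difference $\Delta_i=h_i-h_{i-1}$ has norm $O(\epsilon)$. It is a sum
of terms $\Delta_{i\ell}$, one for each replaced link $\ell$, supported on
the sites at most one step from an end of $\ell$ in its plane. Distinct
links of a class are so far apart that
$\Delta_{i\ell}h_{i-1}^{-1}\Delta_{i\ell'}=0$. The binomial series
therefore splits:
\begin{equation}
F_i\equiv\left(1+h_{i-1}^{-1}\Delta_i\right)^{1/2}
=1+\sum_\ell\sum_{q\ge1}\binom{1/2}{q}
\left(h_{i-1}^{-1}\Delta_{i\ell}\right)^q .
\end{equation}
Each inner sum is supported within a fixed distance of $\ell$ and depends
smoothly on the links there. So $F_i$ has finite range. Term by term,
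$F_i^\dagger h_{i-1}=h_{i-1}F_i$, and hence
\begin{equation}
F_i^\dagger h_{i-1}F_i=h_{i-1}F_i^2=h_i .
\end{equation}
It follows that $E=F_1F_2\cdots F_{128}T_3$ satisfies (\ref{pseudo}).

Now define
\begin{equation}
N_\pm=(1+E)\pm h(1-E),\qquad Y_0=N_-N_+^{-1}.
\end{equation}
The symbols
$\hat N_\pm=2e^{ik_3/2}[\cos(k_3/2)\mp i\hat h\sin(k_3/2)]$ are invertible,
because $\hat h$ is Hermitian and invertible. Moreover,
\begin{equation}
N_+^\dagger N_+-N_-^\dagger N_-=4(h-E^\dagger hE)=0 .
\end{equation}
Thus $Y_0$ is locally solvable and exactly unitary.

To find its winding number, note that
\begin{equation}
\hat h_{11}=\sin k_2,\quad\hat h_{22}=-\sin k_1,\quad
|\hat h_{12}|^2=1-\sin k_1\sin k_2,\quad\det\hat h=-1 .
\end{equation}
We may therefore deform $\hat h$ to its sign,
$\sigma\cdot{\bf n}(k_1,k_2)$. The unit vector $\bf n$ equals $(0,0,1)$
only at $k_1=k_2=\pi/2$. There the two derivatives of $\hat\omega_{12}$ are
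$-1-i$ and $-1+i$, which are independent over the reals. So $\bf n$ has
degree $\pm1$. The deformation takes $\hat Y_0$ into
$\exp(ik_3\,\sigma\cdot{\bf n})$. The volume form of $SU(2)$ pulls back to
$\sin^2k_3\,dk_3$ times the area form swept out by $\bf n$. Its integral is
$\pm4\pi^2$, twice the volume of the group. Hence $W(\hat Y_0)=\pm2$.

The division into classes has left $Y_0$ covariant only under translations
by multiples of 8. To restore the full symmetry, replace each site of the
physical lattice by a cube of $8^3$ sites. Set the links inside a cube
equal to 1, and those joining two cubes equal to the physical link. Every
new plaquette is either 1 or a physical plaquette. Carry out the
construction on this finer lattice, and regard the position in the cube as
an internal index. The result is fully covariant, and the regrouping does
not change $W$ (Appendix B).

For even $f$, a direct sum of $f/2$ copies of this operator, or of its
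adjoint, is a locally solvable unitary $Y_1$ with the same winding number
as $y\otimes1_f$. Its symbol can be deformed into a special unitary group.
Since $SU(p)$ is 2-connected with $\pi_3=\mathbb Z$, maps from the
three-torus into it are classified by $W$. Consequently
$\hat Y_1$ is homotopic to $(y\otimes1_f)\oplus1$. Subdividing the homotopy
gives
\begin{equation}
(y\otimes1_f)\oplus1=\prod_{q=1}^{q_0}\frac{1+iK_q(k)}{1-iK_q(k)}\;\hat Y_1,
\end{equation}
with continuous Hermitian $K_q$. Approximate each $K_q$ uniformly by a
Hermitian trigonometric polynomial. Replace each monomial by an ordered
product of covariant shifts, and take the Hermitian part. The right side
becomes a locally solvable unitary $Z$, whose symbol is as close to
$(y\otimes1_f)\oplus1$ as we please. Finally, remove the extra components
by setting
\begin{equation}
Y=Z_{11}-Z_{12}(1+Z_{22})^{-1}Z_{21}.
\end{equation}
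This is locally solvable, since $\hat Z_{22}$ is near 1. It is defined by
$Z(\psi,z)=(Y\psi,-z)$, so it preserves the norm. The same argument applies
to $Y^\dagger$, so $Y$ is unitary. If the approximation is close enough,
$Y$ obeys (\ref{close}). This completes the proof of Theorem 1.

\section{Obstruction for an Odd Number of Flavors}

No argument confined to the free theory can prove Theorem 2. Consider the
quaternion-valued trigonometric polynomials
\begin{equation}
b=w+i\sigma\cdot s,\qquad
b'=\frac2\lambda\Big(1+i\sum_j\sigma_j\tan\frac{k_j}2\Big)
\prod_l\cos^2\frac{k_l}2 .
\end{equation}
Because $\sum_js_j\tan(k_j/2)=w$, the product $b'b$ is traceless. Therefore
\begin{equation}
\hat V=\frac{|b'|^2-|b|^2-2b'b}{|b'|^2+|b|^2}
\end{equation}
lies in $SU(2)$. The denominator never vanishes, since $b$ is zero only at
$k=0$, where $b'=2/\lambda$. Also $\hat V=1$ only at $k=0$, where
(\ref{weyl}) holds with $f=1$. This is a well-posed scheme of finite range
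for one free Weyl fermion. We now show that no such scheme can be gauged.

Let $V=CM^{-1}D$ satisfy the hypotheses of Theorem 2. We test it in a
constant magnetic field. Choose $t_0$ in the Lie algebra of a maximal torus
so that $\rho(t_0)=i$ on the highest weight vector, and put
\begin{equation}
U_j(x)=\exp\Big(t_0\sum_{l<j}\theta_{lj}x_l\Big).
\label{const}
\end{equation}
We take $\theta_{12},\theta_{13},\theta_{23}$ small, and such that they and
$2\pi$ are linearly independent over the rationals. Constant gauge
transformations in the torus fix $U$, so every covariant operator preserves
the highest weight line. We restrict all operators to that line. There
\begin{equation}
T_lT_j=e^{i\theta_{lj}}T_jT_l\qquad(l<j).
\end{equation}
A translation of (\ref{const}) is a gauge transformation, so local
operators commute with the magnetic translations. They are therefore
matrices over the ring $R$ of Laurent polynomials in $T_1,T_2,T_3$. The
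entries of $M^{-1}$ and $V$ lie in the norm closure $\mathcal A$ of $R$.

We use three facts about these rings.
\begin{itemize}
\item $R$ is a Noetherian domain of global dimension one \cite{mp}. In
general the dimension is the largest rank of a subgroup of $\mathbb Z^3$
whose monomials commute, and our choice of $\theta$ excludes rank two. Thus
submodules of free modules are projective. This is the property that fails
for $\theta=0$.
\item $K_0(R)=\mathbb Z$, and $K_1(R)$ is generated by the nonzero
constants and the $T_j$. This follows by applying three times the formula
of \cite{fh} for a twisted Laurent extension of a regular ring. Thus
finitely generated projective modules become free on adding a free module.
Likewise, every matrix invertible over $R$ becomes, on adding an identity
block, a product of elementary matrices and a diagonal matrix of monomials.
\item The diagonal matrix element at a site is a faithful trace on
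$\mathcal A$. Hence a square matrix over $\mathcal A$ with a left inverse
is invertible.
\end{itemize}
In Appendix B we attach an integer $\ind X$ to each invertible matrix over
$\mathcal A$. It is additive under products and direct sums, is unchanged
by continuous deformations, and satisfies
\begin{equation}
\ind X^\dagger=-\ind X,\qquad\ind T_j=0,\qquad\ind V=\pm W(\hat V).
\end{equation}
By the second fact, $\ind X=0$ whenever $X$ is invertible over $R$ itself.

Let $V$ be $p\times p$. We shall twice meet a $q\times(q+p)$ matrix over
$R$ containing a $q\times q$ block that is invertible over $\mathcal A$.
Its kernel in $R^{q+p}$ has rank $p$. Its image is projective, so the
kernel is a direct summand. In both cases, replacing $V$ by $V\oplus1$ adds
a free module to the kernel without changing $\ind V$. We may therefore
assume that the kernel is free. It is then spanned by the columns of a
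$(q+p)\times p$ matrix that has a left inverse over $R$.

First apply this to $(-D,M)$, and call the spanning matrix
$\binom{P_0}{Z_0}$. Since $Z_0=M^{-1}DP_0$, the square matrix $P_0$ has a
left inverse over $\mathcal A$, and so is invertible there. Moreover
$Q_0\equiv VP_0=CZ_0$ has entries in $R$.

Next apply it to $(P_0^\dagger,-Q_0^\dagger)$. We obtain $p\times p$
matrices $P,Q,A,B$ over $R$ with
\begin{equation}
P_0^\dagger P=Q_0^\dagger Q,\qquad AP+BQ=1 .
\end{equation}
The first equation says $P=V^\dagger Q$. By unitarity, $Q=VP$ and
$P^\dagger P=Q^\dagger Q$. The second equation then shows that $P$, and
with it $Q$, is invertible over $\mathcal A$.

Now form
\begin{equation}
\Gamma=\begin{pmatrix}A&B\\P^\dagger&-Q^\dagger\end{pmatrix}.
\end{equation}
Multiplying out,
\begin{equation}
\Gamma\begin{pmatrix}P&A^\dagger\\Q&-B^\dagger\end{pmatrix}
=\begin{pmatrix}1&AA^\dagger-BB^\dagger\\0&1\end{pmatrix},\qquad
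\Gamma\begin{pmatrix}P&0\\Q&1\end{pmatrix}
=\begin{pmatrix}1&B\\0&-Q^\dagger\end{pmatrix}.
\end{equation}
The first identity gives $\Gamma$ a right inverse over $R$. This is a
two-sided inverse, because $R$ embeds in a division ring. Hence
$\ind\Gamma=0$, and the second identity gives $\ind P=-\ind Q$. Therefore
\begin{equation}
\pm W(\hat V)=\ind Q-\ind P=2\ind Q,
\end{equation}
which proves Theorem 2.

Finite-element schemes often conserve $\|\Phi\psi\|$ rather than
$\|\psi\|$, where $\Phi$ is a local averaging operator. The conclusion is
the same provided $\hat\Phi(k)$ is injective for all $k$. For then
$1+\Phi(V-1)(\Phi^\dagger\Phi)^{-1}\Phi^\dagger$ is unitary and locally
solvable. It has the same winding number as $V$, because $1+XX'$ and
$1+X'X$ agree up to identity blocks and elementary matrices.

\section{Conclusions}

Gauge invariance, unitarity, chiral symmetry, and freedom from doubling can
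be combined in well-posed equations of finite range precisely when the
number of flavors is even. For every number of flavors they can be combined
with exponential locality, an action principle, and an exact Gauss law. The
difficulty met in \cite{quasi} is thus unavoidable for one flavor and
curable for two.

Several things have not been shown. Our equations are defined for weak
fields, and we have not quantized the gauge field or computed the anomaly.
Convergence has been proved in an external field, but not for the coupled
nonlinear system. States of quasi-energy near $\pi/\tau$ are present, as
they are in (\ref{old}) and must be whenever $W\ne0$, and their effect on
the vacuum \cite{been} remains to be studied. Finally, the range of the
equations in Section IV is finite but large, and we have made no attempt to
reduce it.

\appendix
\section{Proof of the weak-field lemma}

For (i) it suffices, by uniform approximation, to take $X$ local. Choose
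real functions $\chi_i$, each supported in a cube of side $L$, with
$\sum_i\chi_i^2=1$ and
$\sum_i[\chi_i(x)-\chi_i(y)]^2\le{\rm const}\,|x-y|^2/L^2$. The operator
$X-\sum_i\chi_iX\chi_i$ has the kernel
\begin{equation}
\tfrac12\sum_i[\chi_i(x)-\chi_i(y)]^2X(x,y),
\end{equation}
and so has norm $O(L^{-2})$. On each cube, enlarged by the range of $X$, an
axial gauge brings all links within $O(L\epsilon)$ of the identity. By
covariance, continuity, and $X[1]\ge0$, we get
$\chi_iX\chi_i\ge-o(1)\chi_i^2$ as $\epsilon\to0$ at fixed $L$, uniformly
in $i$. Sum over $i$, taking first $L$ large and then $\epsilon$ small.

For (ii), part (i) bounds $X^\dagger X$ and $XX^\dagger$ below by a
positive constant. For a large constant $c$, the expansions of
$(X^\dagger X)^{-1}$ and $(X^\dagger X)^{-1/2}$ in powers of
$1-X^\dagger X/c$ then converge geometrically, uniformly in $U$.
Conjugation by $e^{\mu\cdot x}$ changes $X^\dagger X$ by $O(|\mu|)$ in
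norm. The series therefore still converge for small vectors $\mu$, which
gives exponential decay. (This is the argument of Combes and Thomas
\cite{ct}; for the overlap operator see also \cite{hjl}.) The series may be
differentiated term by term. Hence the operators of Sections II--IV are
differentiable in the links, with derivatives bounded by a constant times
the supremum of the link variation.

\section{The index}

Tensor the fields with an extra $\mathbb C^2$, and let $\Pi$ be
multiplication on it by $\frac12(1+\sigma\cdot x'/|x'|)$, where
$x'=x+(\frac12,\frac12,\frac12)$. Then
\begin{equation}
\|\Pi(x)-\Pi(y)\|\le{\rm const}\,|x-y|/(1+|x|),
\label{pi}
\end{equation}
so $[\Pi,X]$ is compact for every matrix $X$ over $\mathcal A$. For
invertible $X$, let $\ind X$ be the Fredholm index of $\Pi X\Pi$ on the
range of $\Pi$. Additivity, invariance under deformation, and
$\ind X^\dagger=-\ind X$ are standard properties of that index.

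For $U=1$, the index theorem of Prodan and Schulz-Baldes \cite{psb} states
that $\ind X=\pm W(\hat X)$, with a universal sign, for every
translation-invariant unitary $X$ with exponentially decaying kernel.
Grouping sites into cubes changes $\Pi$ by a compact operator. It therefore
does not change $W$, as was used in Section IV.

It remains to show that $\ind V$ is constant when $\theta$ is replaced by
$t\theta$, $0\le t\le1$. In terms of the Schatten 4-norm, the
Calder\'on-Fedosov trace formula for the index reads
\begin{equation}
\ind V=\|(1-\Pi)V\Pi\|_4^4-\|\Pi V(1-\Pi)\|_4^4 .
\end{equation}
It suffices, then, that $[\Pi,V]$ be continuous in $t$ in this norm. Split
$[\Pi,V]$ into diagonals of fixed $x-y=r$. The 4-norm of each diagonal is
the $\ell^4$ norm of its entries. By (\ref{pi}) and Appendix A, these
entries are bounded by ${\rm const}\,|r|e^{-\mu|r|}/(1+|x|)$, uniformly in
$t$, and each is continuous in $t$. The bound is in $\ell^4(\mathbb Z^3)$
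as a function of $x$, and is summable in $r$. Dominated convergence gives
the required continuity, so $\ind V=\pm W(\hat V)$. The same argument
applied to $T_j$ gives $\ind T_j=\pm W(e^{ik_j})=0$.

\section{Proof of the inversion formula}

Put $c=uv-vu$. Multiplying out, with no use of commutativity, gives
\begin{align}
(\omega d)_1&=u+v^\dagger uv-uv-vu=(v^\dagger-1)(uv+vu),\nonumber\\
(\omega d)_2&=uv+vu-v-u^\dagger vu=(1-u^\dagger)(uv+vu),\nonumber\\
(\omega\varpi)_{11}&=3+u+v+c-uvu^\dagger-v^\dagger uv+v^\dagger uvu^\dagger
=4+(1-v^\dagger)c(1-u^\dagger),\nonumber\\
(\omega\varpi)_{12}&=c+vuv^\dagger+v^\dagger u-v^\dagger uv-uv^\dagger
=(1-v^\dagger)c(1-v^\dagger),\nonumber\\
(\omega\varpi)_{21}&=-c-vu^\dagger-u^\dagger vu+u^\dagger v+uvu^\dagger
=(u^\dagger-1)c(1-u^\dagger),\nonumber\\
(\omega\varpi)_{22}&=3+u+v-c-vuv^\dagger-u^\dagger vu+u^\dagger vuv^\dagger
=4+(u^\dagger-1)c(1-v^\dagger).
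\end{align}
These are the identities (\ref{ident}). They give a right inverse of
$\omega$, which is two-sided because $\omega^\dagger=-\omega$.

\end{document}
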